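# Non-Abelian Boltzmann Equation for Arbitrary Mixing and Long Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a degenerate gas of mixed fermions with weak coupling $\lambda$ to a Gaussian medium. We prove, without a closure assumption, that its matrix of densities follows a non-abelian Boltzmann equation in which mixing energies of any size enter the collision integral. The error is $O(\lambda^{1/6})$ on the collision time scale, uniformly in the volume and the mixing. If the active flavors are also absorbed sufficiently fast, the equation holds uniformly for all times. This includes Zeno-suppressed conversion, which takes a diverging number of collision times.

PACS: 05.20.Dd, 03.65.Yz, 14.60.Pq

*1. Introduction.*—Neutrinos in a supernova core and spins in a degenerate electron gas oscillate between internal states while they collide with a medium, subject to the exclusion principle. Raffelt, Sigl and Stodolsky [1] described this situation by a Boltzmann equation with matrix-valued blocking factors. They derived it for the first instants of the evolution and assumed that no higher correlations build up later. They also neglected the mixing energies within a collision and dropped a principal-value term.

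The equation has since been extended to antiparticles, absorption and self-interactions [2], and to arbitrary masses [3]. Versions that respect the Pauli bounds follow from a mean-field closure of many-body Lindblad equations [4]. These derivations do not bound the error of the closure.

The existing rigorous results concern other questions. They compare linear master equations with the exact dynamics [5,6], obtain linear Boltzmann equations [7], or assume approximate Wick factorization [8]. For directly interacting lattice fermions, the damping of equilibrium correlations was recently established for short kinetic times [9]. We know of no earlier error bound for a nonlinear, Pauli-blocked equation with mixing.

Here we give one. Sections 3 and 4 show that the correlations stay small. Section 5 arrives at the kinetic equation, Eq. (20), and at the theorem that controls it for arbitrary mixing and long times.

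*2. Densities and test functions.*—Fermions with finitely many flavors occupy a periodic box of volume $V=L^3$, with momenta $|p|\le p_{\max}$. We write $\int dp$ for $V^{-1}\sum_p$, $a_p$ for the column of annihilation operators, and $\psi(x)=V^{-1/2}\sum_p e^{ipx}a_p$. The exact matrix of densities is $\rho^{\rm ex}_{p,ij}=\langle a^\dagger_{p,j}a_{p,i}\rangle$.

The free Hamiltonian $\sum_p a_p^\dagger h_pa_p$ contains the kinetic energy, the mixing and the mean refractive potential. We assume $h_p=h(|p|)$ and, as matrix inequalities with $c_0>0$,

$$c_0(p^2-p'^2)\le h(p)-h(p')\le c_1(p-p'),\qquad 0\le p'\le p\le p_{\max}.\tag{1}$$

Examples are $p^2/2m+\Omega$ and $(p^2+M^2)^{1/2}+\Omega$, with $M$ a mass matrix and $\Omega$ any constant Hermitian matrix. Level crossings are allowed.

A test function $f$ assigns a flavor vector $f_p$ to each momentum. Put $\|f\|=\max_p|f_p|$ and $\check f(x)=\int dp\,e^{ipx}f_p$. A *field* $\phi(f)$ is either $a^\dagger(f)=V^{-1/2}\sum_pa_p^\dagger f_p$ or its adjoint $a(f)$. Its operator norm and the norm $\|\check f\|_2$ are at most a constant times $\|f\|$.

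A subscript $x$ on an operator denotes translation. The free evolution $\alpha_t$ replaces $f$ by $e^{iht}f$. For matrices $\rho_p$ we write $\rho[f_1,f_2]=\int dp\,f_{2,p}^\dagger\rho_pf_{1,p}$, so that $\langle a^\dagger(f_1)a(f_2)\rangle=\rho^{\rm ex}[f_1,f_2]$.

*3. Coupling to the medium.*—As in Ref. [1], with $G$ Hermitian,

$$H_{\rm int}=\lambda\int dx\,B(x)\,n(x),\qquad n=\psi^\dagger G\psi .\tag{2}$$

The unperturbed $B$ is a stationary Gaussian quantum field of zero mean. Its two-point function is the periodization of

$$\mathcal C(t,x)=\int\frac{d\omega\,d^3q}{(2\pi)^4}\,S(\omega,q)\,e^{-i\omega t+iqx}.$$

We assume that $\sqrt S$ is smooth and rapidly decreasing. The medium need not be thermal. Throughout,

$$\varepsilon=\lambda^2,\qquad T=\lambda^{-2/3},\qquad \delta=\lambda^{1/3}=\lambda T=T^{-1/2},\qquad L\ge\lambda^{-2}.$$

We also allow emission and absorption, with bounded rate matrices $\varepsilon\Gamma^+_p\ge0$ and $\varepsilon\Gamma_p^-\ge0$. They may vanish, as in Ref. [1]. Let $\Gamma=\Gamma^++\Gamma^-$. Let $P$ project on the *active* flavors, so that $G=PGP$ and $\Gamma=P\Gamma P$.

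These processes are modelled by coupling each mode linearly to a filled and an empty flat band of fermions [10]. At $G=0$ the fields then evolve as

$$\phi^0(f;t+s)=\phi^0(u(s)f;t)+\xi,\qquad u(s)=e^{s(ih-\varepsilon\Gamma/2)}.\tag{3}$$

Here $\xi$ is a field of the reservoir modes arriving during $(t,t+s)$, of norm $O(\lambda\sqrt s)\|f\|$. The generator $\mathcal L_0$ of this evolution acts on an even product of fields in two ways. It replaces one $f_j$ by $(ih-\varepsilon\Gamma/2)f_j$, or it contracts two fields with the fermionic sign. The contraction is $\varepsilon\Gamma^+[f_i,f_j]$ for $a^\dagger(f_i)\cdots a(f_j)$ and $\varepsilon\Gamma^-[f_j,f_i]$ for $a(f_i)\cdots a^\dagger(f_j)$.

Initially the gas is uncorrelated with its surroundings and quasi-free, with arbitrary densities $0\le\rho_p(0)\le1$ and $\langle aa\rangle=0$. We represent the whole state by a translation-invariant vector $\Psi$. Heisenberg operators are $X(t)=U^\dagger(t)X^0(t)U(t)$, and $\langle X\rangle_t=(\Psi,X(t)\Psi)$. The Dyson series for $U$ converges, since $n$ is bounded and $B^0$ is Gaussian. Homogeneity and $\langle aa\rangle=0$ are preserved.

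Below, $C$ denotes constants depending only on the number of flavors, $p_{\max}$, $c_0$, $c_1$, $G$ and $S$. The constants in $O(\cdot)$, and the required smallness of $\lambda$, may also depend on an upper bound for $\|\Gamma_p\|$. Nothing depends on $L$, on time, on $\rho(0)$, or otherwise on $h$.

Two elementary estimates replace any use of spatial decay. First, for a scalar test function $F$ and any operator $Y$,

$$\Big\|\int dx\,\check F(x)\,Y_x\Psi\Big\|\le\|F\|\,\|Y\Psi\| ,\tag{4}$$

because the vector on the left is $F(\text{total momentum})\,Y\Psi$.

Second, let $X=\phi_1\cdots\phi_m$ with $m\le4$, $\phi_j=\phi(f_j)$ and $\|f_j\|\le1$. The commutator $d_j(x)=[n(x),\phi_j]$ is a combination of active components of $\psi^\dagger(x)$ or $\psi(x)$, with coefficients given by the Fourier transform of $Gf_j$. In $[n(x),X]$ we move each $d_j$ to the right end and apply Eq. (4). The anticommutators $\{d_j(x),\phi_l\}$ left behind are numbers, with $L^1$ norm in $x$ at most $C\|Pf_j\|$. Hence, for any $t$ and $Y$,

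$$\Big\|\int dx\,[n(x),X](t)\,Y_x\Psi\Big\|\le C\,\|Y\Psi\|\sum_j\|Pf_j\| .\tag{5}$$

**Lemma 1.** *For such $X$ and $t,t+s\ge0$,*

$$\|X(t+s)\Psi-(\alpha_sX)(t)\Psi\|=O\big(\lambda(1+|s|)\big).$$

*Proof.* It suffices to treat $s>0$; for $s<0$ apply the result to $\alpha_sX$. Consider $U^\dagger(r)X^0(t+s)U(r)\Psi$. At $r=t+s$ this is $X(t+s)\Psi$. At $r=t$ it is $(\alpha_sX)(t)\Psi+O(\lambda(1+s))$, by Eq. (3).

Its $r$-derivative is $i\lambda$ times an expression of the form (5) with $Y=B(r,0)$. The reservoir fields added by Eq. (3) are bounded and anticommute with $\psi$ at time $r$, so they do not affect that estimate. Finally $\|B(r,0)\Psi\|\le C$, because $B$ is $B^0$ plus $2\lambda$ times the retarded convolution of ${\rm Im}\,\mathcal C$ with $n$. ∎

For even $X$ the interaction contributes $i\lambda\int dx\,\langle B(x)[n(x),X]\rangle_t$ to the time derivative. Contracting this $B$ with each $B^0$ in the series for $U$ and $U^\dagger$ gives the exact equation

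$$\frac{d}{dt}\langle X\rangle_t=\langle\mathcal L_0X\rangle_t+\varepsilon J_t(X)+\varepsilon\overline{J_t(X^\dagger)},\tag{6}$$

$$J_t(X)=\int_0^tds\int d^3z\,\mathcal C(s,z)\int dx\,\big(\Psi,[n(x),X](t)\,n(t-s,x-z)\Psi\big).$$

By Eq. (5), Lemma 1 and the decay of $\mathcal C$, the retarded density may be expressed through operators at time $t$:

$$J_t(X)=\int_0^Tds\int d^3z\,\mathcal C(s,z)\langle DX\rangle_t+O\big(\delta+(1+t)^{-2}\big)\sum_j\|Pf_j\|,\tag{7}$$

$$DX=\int dx\,[n(x),X]\,n'_x,\qquad n'=\alpha_{-s}n(-z).$$

*4. Growth of correlations.*—We treat two cases together. Define

$$R=\varepsilon\int_0^\infty dt\sup_{t'\ge t,\,p}\|Pu_p(t')P\|,\qquad R'=\varepsilon\int_0^\infty dt\sup_{t'\ge t,\,p}\|Pu_p(t')\| .\tag{8}$$

Thus $R$ measures, in units of $\lambda^{-2}$, how long an active amplitude remains active.

In case (a) we assume nothing more and put $\|f\|_*=\|f\|$. In case (b) we assume $R\le R_0$, with a constant $R_0$ chosen below, and put

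$$\|f\|_*=\|f\|+\frac{\varepsilon}{R_0}\int_0^\infty dt\,\sup_{t'\ge t}\|Pu(t')f\| .$$

In both cases

$$\|f\|\le\|f\|_*,\qquad\|u(t)f\|_*\le\|f\|_*,\qquad\|e^{ihs}v\|_*\le4\|v\|\quad(v=Pv,\ |s|\le T).\tag{9}$$

Only the last inequality in case (b) needs comment. Active $v$ obey $\|v\|_*\le2\|v\|$, and for $0\le s\le T$

$$e^{ihs}v=u(s)v+\frac\varepsilon2\int_0^sdr\,u(s-r)\Gamma e^{ihr}v,\qquad u(s)e^{-ihs}v=v-\frac\varepsilon2\int_0^sdr\,u(r)\Gamma e^{-ihr}v .$$

Since $\Gamma$ has active range, both right sides have $*$-norm at most $(2+O(\varepsilon T))\|v\|$. For $f=e^{-ihs}v$ we then use $\|f\|_*\le(1+\varepsilon s/R_0)\|f\|+\|u(s)f\|_*$.

Write $\Delta b=b-\langle b\rangle$, with the mean taken at the time considered. Our measure of correlations is

$$\mathcal N(t)=\sup\Big|\int dy\,k(y)\,\langle\Delta b_y\,\Delta b'\rangle_{t'}\Big| .\tag{10}$$

The supremum is over $t'\le t$, over $b=\phi_1\phi_2$ and $b'=\phi_3\phi_4$ with $\|f_j\|_*\le1$, and over kernels with $\|k\|_1\le1$ and $\|k\|_2\le\delta$. Pair operators such as $a(f_1)a(f_2)$ are included. Always $\mathcal N\le C$. Initially $\langle\Delta b_y\Delta b'\rangle$ has bounded Fourier coefficients on a bounded set, by Wick's theorem, so $\mathcal N(0)\le C\delta$.

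To isolate the correlated part of $Db$ we use Wick products with respect to the exact state at time $t$:

$${:}\chi_1\chi_2\chi_3{:}=\chi_1\chi_2\chi_3-\langle\chi_1\chi_2\rangle\chi_3+\langle\chi_1\chi_3\rangle\chi_2-\langle\chi_2\chi_3\rangle\chi_1 .$$

Let $W_j=\int dx\,{:}d_j(x)n'_x{:}$. For $b=\phi_1\phi_2$,

$$Db=\phi_1W_2-\phi_2W_1+\phi_1\phi(\tilde f_2)-\phi_2\phi(\tilde f_1)+\int dx\,\{d_1(x),\phi_2\}\,n'_x .\tag{11}$$

The field $\phi(\tilde f_j)$ collects the contractions of $d_jn'$. Its test function is a sum of terms $v$ and $e^{-ihs}v$ with $v$ active. Thus $\|\tilde f_j\|_*\le C\|Pf_j\|$ by Eq. (9).

We shall show that $W_j$ averages out in time. This requires the spreading of free wave packets.

**Lemma 2.** *Let $K(t,x)=\int dp\,e^{ipx-ih_pt}$ and $\kappa(t)=\sup_x\|K(t,x)\|$. Then $\int_{-2T}^{2T}\kappa\,dt\le C\sqrt T$.*

*Proof.* In infinite volume, with $r=|x|$,

$$K_\infty=\frac1{2\pi^2}\int_0^{p_{\max}}p^2\,\frac{\sin pr}{pr}\,e^{-ih(p)t}\,dp .$$

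The ordered eigenvalues $E_a(p)$ of $h(p)$ inherit Eq. (1). They are therefore Lipschitz, with $E_a'\ge2c_0p$ almost everywhere. The factor $p^2\sin(pr)/pr$ and its $r$-derivative are bounded by $Cp/(1+r)$. Changing variables to $E_a$ in each band and applying Plancherel's theorem gives

$$\int dt\,\big(\|K_\infty\|^2+\|\partial_rK_\infty\|^2\big)\le C(1+r)^{-2}.$$

Since $\sup_r|g|^2\le\int_0^\infty(|g|^2+|g'|^2)\,dr$, we obtain $\int\kappa_\infty^2dt\le C$.

In the box, the Riemann sum obeys $\|K-K_\infty\|\le C(1+|t|+|x|)/L$. One summation by parts gives $\|K\|\le C(1+|t|)/|x|$ in the cell centered at the origin. Use the first bound for $|x|\le\sqrt L$ and the second otherwise. Then $\kappa\le\kappa_\infty+C(1+|t|)/\sqrt L$, and the claim follows because $L\ge T^3$. ∎

Now fix a final time $t_1$ and test functions with $\|f_j\|_*\le1$. Evolve them backwards, $f_j(t)=u(t_1-t)f_j$. Cut $[0,t_1]$ into windows $I$ of length $T$, the last possibly shorter. For $t\in I$ put $\mu(t)=\sum_j\sup_{t'\in I}\|Pf_j(t')\|$. Then

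$$\mu\le4,\qquad\text{and in case (b)}\qquad\varepsilon\int_0^{t_1}\mu\,dt\le4(R_0+\varepsilon T)\le5R_0 .\tag{12}$$

**Lemma 3.** *Let $W_j(t)$ be the Heisenberg operator built from $f_j(t)$, at fixed $0\le s\le T$ and $z$. For a window starting at $t_0$,*

$$\Big\|\int_Idt\,W_j(t)\Psi\Big\|\le T\mu(t_0)\Big(C\sqrt{\mathcal N(t_0)}+O(\sqrt\delta)\Big).$$

*Proof.* Write $\mu=\mu(t_0)$. The operator $W_j$ is a finite sum of terms $\int dx\,\check F(t,x)\,({:}\chi_1\chi_2\chi_3{:})_x$ with $\|F\|\le C\mu$. Each $\chi_i$ is an active component of $\psi$ or $\psi^\dagger$, translated and freely evolved by $0$ or $-s$.

By Lemma 1 and Eq. (4), we may replace the Wick product at time $t_0+r$ by $Z^r={:}\alpha_r\chi_1\,\alpha_r\chi_2\,\alpha_r\chi_3{:}$ at time $t_0$. The total error is $O(\delta)T\mu$. It remains to bound

$$\mathcal W=\int dr\int dx\,\check F(t_0+r,x)\,Z^r_x .$$

For this we use an anticommutator, which lowers the degree from six to four [11]:

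$$\langle\mathcal W^\dagger\mathcal W\rangle\le\langle\{\mathcal W^\dagger,\mathcal W\}\rangle=\int dr\,dr'\int dy\;\Phi_{rr'}(y)\,\big\langle\{(Z^r)^\dagger_y,Z^{r'}\}\big\rangle .$$

Here $\Phi_{rr'}$ is a convolution of two $\check F$'s, so $\|\Phi_{rr'}\|_2\le C\mu^2$.

For any field $\chi$,

$$\{{:}\chi_1\chi_2\chi_3{:},\chi\}=\sum_i(-1)^{i-1}\{\chi_i,\chi\}\,\Delta b_i ,$$

where $b_i$ is the product of the other two fields. Consequently, for two Wick products,

$$\{Z,Z'\}=\sum_{i,l}(-1)^{i+l}\{\chi_i,\chi_l'\}\,\Delta b_i\,\Delta b'_l+\cdots .\tag{13}$$

Each omitted term is a bounded operator times at least two elementary anticommutators.

In our case an elementary anticommutator is zero or a matrix element of $K$, with translated and possibly reflected arguments. As a function of $y$ it has $L^2$ norm at most $C$. Its maximum is at most

$$\tilde\kappa=\kappa(r-r')+\kappa(r-r'+s)+\kappa(r-r'-s).$$

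The displayed terms of Eq. (13) thus produce the kernel $k=\Phi K$, with $\|k\|_1\le C\mu^2$ and $\|k\|_2\le C\mu^2\tilde\kappa$. By Eqs. (9) and (10) they contribute at most $C\mu^2\mathcal N(t_0)(1+\tilde\kappa/\delta)$. The omitted terms contribute at most $C\mu^2\tilde\kappa$.

Lemma 2 gives $\int dr\,dr'\,\tilde\kappa\le CT^2\delta$. Hence $\langle\mathcal W^\dagger\mathcal W\rangle\le CT^2\mu^2(\mathcal N(t_0)+\delta)$. ∎

No factorization of the state was used here, only the size of $\mathcal N$ [12]. We can therefore close an inequality for $\mathcal N$ itself.

Differentiate $\int dy\,k(y)\langle\Delta b_y\Delta b'\rangle_t$, with test functions $f_j(t)$, by means of Eqs. (6) and (7). The time dependence of the subtracted means drops out because $\langle\Delta b\rangle=0$. That of the test functions cancels the drift part of $\mathcal L_0$. Reservoir contractions within $b$ or $b'$ multiply a zero mean. Those between $b_y$ and $b'$ have $L^2$ norm $O(\varepsilon\mu)$ in $y$, and contribute $O(\varepsilon\delta\mu)$.

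The adjoint term in Eq. (6) has the same form as the direct one. It therefore suffices to estimate

$$D(\Delta b_y\Delta b')=\Delta b_y\,Db'+\Delta b'\,(Db)_y+\int dx\,\big[[n(x),b_y],b'\big]\,n'_x .\tag{14}$$

The last term contributes at most $C\delta\mu$. Indeed, each term of its outer commutator contains one anticommutator with a factor of $b'$, and there are two possibilities.

- It involves an original factor of $b_y$. It is then a function of $y$ with bounded $L^2$ norm. The $x$-integral is bounded by $C\mu$ as in Eq. (5), and the $y$-integral gives $\|k\|_2$.
- It involves $d_j$. It then has the form $\check F(x-y)\check f(x)$, with $\|F\|\le C\mu$ and $\|f\|\le1$. At fixed $x$, the $y$-integral turns the other factor of $b_y$ into a field of norm at most $\|k\,\check F(x-\cdot)\|_2$. The Schwarz inequality in $x$ gives $C\mu\|k\|_2$.

The first two terms of Eq. (14) are alike by translation invariance. Put $\beta=\int dy\,k(y)\Delta b_y$ and insert Eq. (11) into $\langle\beta\,Db'\rangle$. The three bilinear terms give at most $C\mu\mathcal N$, directly by Eq. (10).

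The remaining terms have the form $(Y(t),W_4(t)\Psi)$, with $Y(t)=(\phi_3^\dagger\beta^\dagger)(t)\Psi$. The autocorrelation of $k$ is again an admissible kernel, so

$$\|Y(t)\|^2\le C\langle\beta\beta^\dagger\rangle_t\le C\mathcal N(t).$$

Within a window, $f_j(t_0)=e^{ih(t-t_0)}f_j(t)+O(\varepsilon T)$. Lemma 1 then gives $Y(t)=Y(t_0)+O(\delta)$. Also $\|W_4(t)\Psi\|\le C\mu$ by Eq. (4). By Lemma 3 the integral over the window is thus at most $T\mu\,(C\mathcal N(t_0)+O(\delta))$.

Collecting terms and integrating against $\mathcal C(s,z)$,

$$\Big|\int dy\,k(y)\langle\Delta b_y\Delta b'\rangle_{t_1}\Big|\le O(\delta)+\varepsilon\int_0^{t_1}dt\,\mu(t)\big(C\mathcal N(t)+O(\delta)\big).\tag{15}$$

The constant $C$ does not depend on $\Gamma$ or $R_0$. We choose $R_0$ so that $5CR_0\le\frac12$, both here and in Eq. (21) below. Equation (12) now gives

$$\mathcal N(t)=O(\delta)\,e^{C\varepsilon t}\quad\text{in case (a)},\qquad\sup_t\mathcal N(t)=O(\delta)\quad\text{in case (b)}.\tag{16}$$

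The first follows from Gronwall's inequality, and the second by absorbing the $\mathcal N$ term on the left. Together with Lemma 3, this replaces the assumption made in Ref. [1].

*5. The collision integral.*—Now take $b=a^\dagger(f_1)a(f_2)$. Let $\langle\cdot\rangle_\rho$ be the quasi-free state with densities $\rho_p$, and define

$$Q_T(\rho)[f_1,f_2]=\int_0^Tds\int d^3z\,\Big(\mathcal C(s,z)\langle Db\rangle_\rho+\overline{\mathcal C(s,z)\langle Db^\dagger\rangle_\rho}\Big).$$

The terms $\phi W$ in Eq. (11) have zero mean in a quasi-free state, and the means of the others depend only on the densities. In the exact state we bound the terms $\phi W$ by Lemma 3 as before, now with $Y=\phi^\dagger\Psi$. This gives

$$\rho^{\rm ex}(t_1)[f_1,f_2]=\rho(0)[f_1(0),f_2(0)]+\varepsilon\int_0^{t_1}dt\,\big(\Gamma^++Q_T(\rho^{\rm ex}(t))\big)[f_1(t),f_2(t)]+\text{error},\tag{17}$$

$$|\text{error}|\le O(\delta)+\varepsilon\int_0^{t_1}dt\,\mu\,\big(C\sqrt{\mathcal N}+O(\sqrt\delta)\big).$$

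The collision term $Q_T$ need not preserve $0\le\rho\le1$. We bring it to a form that does, using the square-root splitting of Nathan and Rudner [5]. Let

$$\sigma_q(\tau)=\int\frac{d\omega}{2\pi}\sqrt{S(\omega,q)}\,e^{-i\omega\tau}.$$

The spatial Fourier transform of $\mathcal C(s,\cdot)$ is $\int d\tau\,\sigma_q(\tau)\sigma_q(s-\tau)$. Accordingly $Q_\infty=\int_0^\infty ds\int d\tau\,Q_{s\tau}$. We shift each piece in time by $\tau$:

$$Q(\rho)=\int_0^\infty ds\int d\tau\;e^{ih\tau}\,Q_{s\tau}\big(e^{-ih\tau}\rho\,e^{ih\tau}\big)\,e^{-ih\tau}.\tag{18}$$

To evaluate this, introduce

$$A_{pp'}(\tau)=\sigma_{p'-p}(-\tau)\,e^{ih_p\tau}Ge^{-ih_{p'}\tau},\qquad l_q(\tau)=\sum_pa_p^\dagger A_{p,p+q}(\tau)\,a_{p+q}.$$

With $\tau'=\tau-s$, Eq. (18) reads

$$Q[f_1,f_2]=\frac1V\sum_q\iint_{\tau>\tau'}\big\langle[l_q(\tau)^\dagger,b]\,l_q(\tau')+l_q(\tau')^\dagger[b,l_q(\tau)]\big\rangle_\rho .$$

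For one-body operators Wick's theorem is $\langle\hat X\hat Y\rangle_\rho={\rm tr}\,\rho X\;{\rm tr}\,\rho Y+{\rm tr}\,\rho X(1-\rho)Y$. It yields

$$Q_p=(1-\rho_p)\Sigma_p^{\rm in}-\Sigma_p^{\rm out}\rho_p+[\rho_p,\Sigma_p^{\rm H}]+{\rm h.c.},$$

where

$$\begin{aligned}
\Sigma^{\rm in}_p&=\iint_{\tau>\tau'}\int dp'\,A_{pp'}(\tau')\,\rho_{p'}\,A_{pp'}(\tau)^\dagger,\\
\Sigma^{\rm out}_p&=\iint_{\tau>\tau'}\int dp'\,A_{p'p}(\tau)^\dagger(1-\rho_{p'})\,A_{p'p}(\tau'),\\
\Sigma^{\rm H}_p&=\iint_{\tau>\tau'}\int dp'\,A_{pp}(\tau)^\dagger\,{\rm tr}\big(\rho_{p'}A_{p'p'}(\tau')\big).
\end{aligned}$$

In the Hermitian parts of $\Sigma^{\rm in}$ and $\Sigma^{\rm out}$ the time ordering disappears, leaving the amplitude $A_{pp'}=\int d\tau\,A_{pp'}(\tau)$. Between eigenvectors of $h_p$ and $h_{p'}$ it is

$$(A_{pp'})_{ab}=\sqrt{S(E_{p'b}-E_{pa},\,p'-p)}\;G_{ab}.\tag{19}$$

The other parts combine into the energy shift $\Lambda_p={\rm Im}(\Sigma_p^{\rm out}-\Sigma_p^{\rm in}+2\Sigma_p^{\rm H})$, where ${\rm Im}\,\Sigma=(\Sigma-\Sigma^\dagger)/2i$. The kinetic equation is therefore

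$$\boxed{\begin{aligned}\dot\rho_p={}&-i\big[h_p+\lambda^2\Lambda_p(\rho),\,\rho_p\big]+\frac{\lambda^2}2\Big(\{\Gamma_p^+,1-\rho_p\}-\{\Gamma_p^-,\rho_p\}\Big)\\&+\frac{\lambda^2}2\int dp'\Big(\big\{1-\rho_p,\,A_{pp'}\rho_{p'}A_{pp'}^\dagger\big\}-\big\{\rho_p,\,A_{p'p}^\dagger(1-\rho_{p'})A_{p'p}\big\}\Big).\end{aligned}}\tag{20}$$

The last line has the structure found in Ref. [4]. If $0\le\rho\le1$ and $\rho_pv=0$, then $v^\dagger\dot\rho_pv\ge0$, and likewise for $1-\rho$. By Nagumo's invariance criterion the solution exists for all $t\ge0$ and respects the Pauli bounds.

Next we check that this solution also obeys Eq. (17). For $0\le\rho\le1$,

$$|Q_{s\tau}(\rho)[f_1,f_2]|\le g(s,\tau)\big(\|Pf_1\|\|f_2\|+\|f_1\|\|Pf_2\|\big)$$

with $g$ rapidly decreasing. The same bound holds for its Lipschitz constant with respect to $\max_p\|\rho_p\|$. If $t$ and $t+\tau$ lie in $[0,t_1]$, then

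$$e^{-ih\tau}\rho(t)e^{ih\tau}=\rho(t+\tau)+O(\varepsilon|\tau|),\qquad\|e^{-ih\tau}f_j(t)-f_j(t+\tau)\|\le O(\varepsilon)\Big|\int_t^{t+\tau}\mu\,dt'\Big| .$$

The shift in Eq. (18) thus amounts to changing the integration variable from $t$ to $t+\tau$. The end points affect a set of times of length at most $2|\tau|$.

Replacing $Q$ by $Q_\infty$ in the integrated form of Eq. (20) therefore costs $O(\varepsilon)(1+\varepsilon\int\mu\,dt)$. Replacing $Q_\infty$ by $Q_T$ costs $O(\delta)\,\varepsilon\int\mu\,dt$. Both are within the error allowed in Eq. (17).

Finally, let $\eta(t)$ be the supremum of $|(\rho^{\rm ex}-\rho)(t')[f_1,f_2]|$ over $t'\le t$ and $\|f_j\|_*\le1$. By Eq. (11), $Q_T[f_1(t),f_2(t)]$ is an integral, with total weight at most $C\mu$, of products of at most two two-point functions. Their test functions have bounded $*$-norm. Subtracting the two versions of Eq. (17) gives

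$$|(\rho^{\rm ex}-\rho)(t_1)[f_1,f_2]|\le O(\delta)+\varepsilon\int_0^{t_1}dt\,\mu\,\big(C\eta+C\sqrt{\mathcal N}+O(\sqrt\delta)\big).\tag{21}$$

By Eqs. (12) and (16), $\eta=O(\sqrt\delta)e^{C\varepsilon t}$ in case (a) and $\eta=O(\sqrt\delta)$ in case (b).

The supremum of $|(\rho^{\rm ex}-\rho)[f_1,f_2]|$ over $\|f_j\|\le1$ equals $\int dp\,\|\rho_p^{\rm ex}-\rho_p\|$. In case (b) we have $\|f\|_*\le(1+R'/R_0)\|f\|$, and $\|f\|_*\le2\|f\|$ for active $f$. This proves our main result.

**Theorem.** *In the model of Secs. 2 and 3, let $\rho$ solve Eq. (20) with the initial densities $\rho(0)$. There are constants $C,R_0>0$ such that the following hold for small $\lambda$, uniformly in $L\ge\lambda^{-2}$, in $\rho(0)$, and in all $h$ obeying Eq. (1).*

*(a) For all $t\ge0$,*

$$\int dp\,\|\rho_p^{\rm ex}(t)-\rho_p(t)\|=O(\lambda^{1/6})\,e^{C\lambda^2t}.$$

*(b) If $R\le R_0$, with $R$ and $R'$ given by Eq. (8), then*

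$$\sup_{t\ge0}\int dp\,\|\rho_p^{\rm ex}(t)-\rho_p(t)\|=O(\lambda^{1/6})\,(1+R')^2 .$$

*In this case the error of the active block $P\rho P$ is $O(\lambda^{1/6})$ at all times, whatever the value of $R'$.*

*6. Special cases and applications: Small mixing energies.*—Let $\Gamma=0$ and $\|h_p-E_p\|\le\nu$, with $E_p$ a scalar. Replacing $h$ by $E$ in $A_{pp'}(\tau)$ changes $Q$ by $O(\nu)$. By Gronwall's inequality it adds $O(\nu)e^{C\lambda^2t}$ to the error in (a).

The amplitude becomes $\sqrt S\,G$, and the last line of Eq. (20) becomes exactly the collision integral of Ref. [1]. That integral is thereby justified whenever $\nu\to0$. This includes a refractive potential of first order in $\lambda$, which is much larger than the collision rate.

It must, however, be accompanied by the shift

$$\Lambda_p=\int dp'\Big(\Pi_{pp'}\,G(1-\rho_{p'})G-\Pi_{p'p}\,G\rho_{p'}G+2\Pi_{pp}\,G\,{\rm tr}\,G\rho_{p'}\Big),$$

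$$\Pi_{pp'}={\rm PV}\!\int\frac{d\omega}{2\pi}\,\frac{S(\omega,p-p')}{E_p-E_{p'}-\omega}.$$

This is the principal-value term omitted in Ref. [1]. It is of the same order as the collision integral, and in general it does not commute with $\rho_p$. A similar term is known for the Hubbard model [13].

*Large mixing energies.*—When the splittings are comparable to the scale on which $S$ varies, the rates $|(A_{pp'})_{ab}|^2$ differ at leading order from those of Ref. [1]. For a thermal medium they obey detailed balance with the true eigenvalues of $h$. No secular approximation is made, so the same equation covers degenerate levels, well-separated levels and everything between.

If all flavors are absorbed, with $\Gamma_p\ge\gamma$, then $R=R'\le2/\gamma$. For $\gamma\ge2/R_0$ the error is then $O(\lambda^{1/6})$ at all times and for every such $h$.

*Zeno regime.*—Consider one active and one sterile flavor, with

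$$h_p=E_p+\lambda^2\gamma\theta\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Gamma_p=\gamma P,\qquad0<\theta\le\tfrac18 .$$

Put $s=\lambda^2\gamma t$ and $z_\pm=-\frac14\pm(\frac1{16}-\theta^2)^{1/2}$. Up to phases, the active row of $u(t)$ is

$$\frac{z_+e^{z_+s}-z_-e^{z_-s}}{z_+-z_-},\qquad\theta\,\frac{e^{z_+s}-e^{z_-s}}{z_+-z_-}.$$

Since $z_+-z_-\ge\sqrt3/4$ and $|z_+|\ge2\theta^2$, we find $R\le5/\gamma$ and $R'\le2/\theta\gamma$.

The bound on $R$ does not involve $\theta$. For fixed $\gamma\ge5/R_0$, part (b) therefore applies however weak the mixing, and the error is $O(\theta^{-2}\lambda^{1/6})$ at all times.

The slow root $z_+\simeq-2\theta^2$ expresses the freezing of conversion by strong damping [14]. For $\theta=\lambda^a$ with $0<a<1/12$, it corresponds to times of order $\lambda^{-2-2a}$, and the error still tends to zero. Equation (20), with its nonlinear scattering term, thus follows the entire conversion over a number of collision times that grows as a power of $1/\lambda$.

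*Scope.*—The medium is Gaussian with decaying correlations, the gas is homogeneous, and there is a momentum cutoff. Antiparticles and direct interactions within the gas are not included, and we do not expect the exponent $1/6$ to be optimal. Part (b) requires absorption to exceed a fixed multiple of the scattering strength. Without absorption we have proved validity only up to a small multiple of $\lambda^{-2}\ln(1/\lambda)$, and the corresponding statement for all times remains open here.

## References

1. G. Raffelt, G. Sigl and L. Stodolsky, *Phys. Rev. Lett.* **70** (1993) 2363.
2. G. Sigl and G. Raffelt, *Nucl. Phys.* **B406** (1993) 423; A. Vlasenko, G. M. Fuller and V. Cirigliano, *Phys. Rev. D* **89** (2014) 105004.
3. K. Kainulainen and H. Parkkinen, arXiv:2309.00881.
4. R. Rosati, R. C. Iotti, F. Dolcini and F. Rossi, arXiv:1408.1898, who also prove that this structure preserves the Pauli bounds.
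5. F. Nathan and M. S. Rudner, arXiv:2004.01469. Amplitudes of the form (19) also appear in G. Kiršanskas, M. Franckié and A. Wacker, *Phys. Rev. B* **97** (2018) 035432.
6. For many-body master equations in the thermodynamic limit see T. Ikeuchi and T. Mori, arXiv:2503.14916. Time-uniform bounds for systems of fixed finite dimension are given by the same authors, arXiv:2604.21366, and by J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
7. L. Erdős, *J. Stat. Phys.* **107** (2002) 1043, for one electron coupled to phonons; T. Chen and I. Sasaki, *J. Stat. Phys.* **132** (2008) 329, for a Fermi gas in static disorder.
8. L. Erdős, M. Salmhofer and H.-T. Yau, *J. Stat. Phys.* **116** (2004) 367.
9. P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
10. For the fermionic Langevin formalism see D. Applebaum and R. L. Hudson, *Commun. Math. Phys.* **96** (1984) 473.
11. Bounding an odd operator through its anticommutator is a known device; see M. B. Hastings and R. O'Donnell, arXiv:2110.10701, and M. R. Christiansen, *Commun. Math. Phys.* **405** (2024) 18.
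12. For the approach to quasi-free states under free evolution, given clustering, see O. E. Lanford and D. W. Robinson, *Commun. Math. Phys.* **24** (1972) 193, and M. Gluza *et al.*, arXiv:1601.00671. Lemma 3 plays the role of the block estimates of M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, *Commun. Math. Phys.* **118** (1988) 31.
13. M. L. R. Fürst, C. B. Mendl and H. Spohn, *Phys. Rev. E* **86** (2012) 031122.
14. R. A. Harris and L. Stodolsky, *Phys. Lett.* **116B** (1982) 464; L. Stodolsky, *Phys. Rev. D* **36** (1987) 2273.
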